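# Bloch–Okounkov correlation functions for all integrable modules of classical type and at negative level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang computed the one-point Bloch–Okounkov functions of the two neutral fermionic Fock spaces, and asked for the $n$-point functions and for their analogues at higher level. We give a finite formula in theta functions for every $n$ and every irreducible integrable highest weight module of $a_\infty,b_\infty,c_\infty,d_\infty$. This settles the type $D$ problem left open by Taylor and Wang. It also corrects the higher-level formulas in the literature, which fail already for $n=1$. We then compute all $n$-point functions of the Fock modules of negative level, a problem left open by Cheng, Taylor and Wang. Finally, we determine exactly which integrable modules have correlations algebraic over the ring of quasimodular forms.

## 1. Introduction

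### 1.1. The functions

Let $\mathfrak g$ be $a_\infty=\widehat{\mathfrak{gl}}_\infty$ or one of its subalgebras $b_\infty,c_\infty,d_\infty$. We call these types $A,B,C,D$. The central element $C$ is normalized as in [TW], so a neutral fermion has level $\frac12$.

Let $\mathbb K=\{1,2,\dots\}$ in type $B$ and $\mathbb K=\{\frac12,\frac32,\dots\}$ otherwise. For $k\in\mathbb K$ define Cartan elements, and a function $v$, as follows.

- Type $A$: $N_k=E_{k+\frac12,k+\frac12}$, $\bar N_k=-E_{\frac12-k,\frac12-k}$, and $v(u)=1/(2\sinh\frac u2)$.
- Type $B$: $N_k=E_{k,k}-E_{-k,-k}$, and $v(u)=\coth\frac u2$.
- Types $C,D$: $N_k=E_{k+\frac12,k+\frac12}-E_{\frac12-k,\frac12-k}$, and $v(u)=1/\sinh\frac u2$.

In type $A$ put
$$L_0=\sum_k k(N_k+\bar N_k),\qquad T(u)=\sum_k(e^{ku}N_k-e^{-ku}\bar N_k)+v(u)C.$$
In the other types put
$$L_0=\sum_k kN_k,\qquad T(u)=\sum_k(e^{ku}-e^{-ku})N_k+v(u)C.$$
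The *$n$-point function* of a module $L$ is
$$\mathcal F_L(u_1,\dots,u_n)=\operatorname{tr}_L\,q^{L_0}T(u_1)\cdots T(u_n).$$
For $n=0$ this is the $q$-dimension $\dim_qL$. The customary variables are $t_i=e^{u_i}$.

Wang's functions $R$ and $S$ [W2] are $\mathcal F_L$ for two modules of level $\frac12$. For $R$ the module is the even Ramond Fock space of $b_\infty$, with a basis indexed by strict partitions. For $S$ it is the Neveu–Schwarz Fock space of $d_\infty$, with a basis indexed by odd strict partitions.

### 1.2. Previous results

**Level 1.** Bloch and Okounkov [BO] solved type $A$ and proved that the normalized Taylor coefficients are quasimodular. Taylor and Wang [TW] treated the other types. In type $D$ they compute certain traces only on sums of two irreducible modules. They pose the problem of treating all irreducible integrable $d_\infty$-modules, and solve it for $n=1$ at level 1.

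**Level $\frac12$.** Wang [W2] found $R$ and $S$ for $n=1$, and $q$-difference equations for all $n$. Recursions in $n$ are given in [TW]. Z. Wang and Yang [WY] study $S$ in the language of self-conjugate partitions. They give theta formulas for $n\le2$, and prove quasimodularity for all $n$ using Eisenstein series. Strict partitions counted with a sign were treated in [EOP].

**Level $-1$.** Cheng, Taylor and Wang [CTW] computed the cases $n=1,2$ as infinite sums of basic hypergeometric series. They state that the general case is open.

**Higher levels.** Formulas are stated in [CW, Theorem 2.2], [TW, §3] and [CTW, §2] (we refer to the arXiv versions). They are incorrect for $n\ge1$. For example, take the vacuum $a_\infty$-module of level 2 and $n=1$. By definition, the coefficient of $q^0$ is $2/(t^{1/2}-t^{-1/2})$. The formula of [CW] gives $1/(t^{1/2}-t^{-1/2})^2$.

The cause is that the trace on a tensor product is taken to be a product of $n$-point functions, whereas $T(u)$ acts on a tensor product as a sum. The $q$-dimension formulas of those papers are unaffected. We also use their idea of reducing to small levels by Howe duality.

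### 1.3. What is new

- Theorem 1 gives closed formulas for all $n$ at levels $\pm\frac12$ and $-1$. Part (a) is an elementary cumulant computation, close in spirit to [EOP, WY]. Part (b) solves the problem of [CTW].
- Theorem 2, the main result, covers every irreducible integrable module of every classical type. Together with Theorem 1(a), it answers the questions in the last section of [W2] and the type $D$ problem of [TW].
- Theorem 3 covers the irreducible modules of negative level in the bosonic Howe dualities.
- Theorem 4 determines where the quasimodularity of [BO] stops.

## 2. Statements

Write $q=e^\beta$ with $\operatorname{Re}\beta<0$, and $q^x=e^{\beta x}$. Put $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$ and $\varphi=(q;q)_\infty$. Define
$$\Theta(u)=(e^{u/2}-e^{-u/2})\frac{(qe^u;q)_\infty(qe^{-u};q)_\infty}{\varphi^2},\qquad K(w,u)=\frac{\Theta(w+u)}{\Theta(w)\Theta(u)}.$$
For $u=(u_1,\dots,u_n)$ and $I\subseteq[n]=\{1,\dots,n\}$, let $u_I$ be the corresponding subtuple. Put $s_I=\sum_{i\in I}u_i$ and $s=s_{[n]}$.

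A *family* is a sequence of symmetric functions $f(u_1,\dots,u_n)$, one for each $n\ge0$. We use three operations on families:
$$(f*g)(u)=\sum_{I\subseteq[n]}f(u_I)\,g(u_{[n]\setminus I}),\qquad f^\dagger=f|_{\beta\mapsto\beta+2\pi i},$$
$$(\mathcal Af)(u)=\sum_{\eta\in\{\pm1\}^n}\eta_1\cdots\eta_n\,f(\eta_1u_1,\dots,\eta_nu_n).$$
Thus $\dagger$ changes the sign of $q^{1/2}$, and $\mathcal A(f*g)=\mathcal Af*\mathcal Ag$.

Our formulas are built from the following finite sum over set partitions $\Pi$ of $[n]$, which equals $1$ for $n=0$:
$$P_c(w;u)=\sum_{\Pi}c^{|\Pi|}\prod_{I\in\Pi}\partial_w^{|I|-1}K(w,s_I).\tag{1}$$
We also put $\widetilde P_c(w;u)=e^{s/2}P_c(w+\beta/2;u)$.

### 2.1. The smallest levels

Let $S^\flat$ be the $n$-point function of the Fock space of one neutral boson, a $c_\infty$-module of level $-\frac12$. The Fock space of one pair of bosons is an $a_\infty$-module of level $-1$. Let $G_m$ be the $n$-point function of its subspace where $\sum_k(N_k-\bar N_k)=m$.

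**Theorem 1.** *For every $n\ge0$ the following hold.*

*(a)*
$$R=(-q;q)_\infty\,\mathcal AP_{1/2}(\pi i;\cdot),\qquad S=(-q^{1/2};q)_\infty\,\mathcal A\widetilde P_{1/2}(\pi i;\cdot),$$
$$S^\flat=(q^{1/2};q)_\infty^{-1}\,\mathcal A\widetilde P_{-1/2}(0;\cdot).$$

*(b) Let $p(x;u)=\operatorname{Res}_{w=0}\,e^{-xw}P_{-1}(w;u)/\Theta(w)$, a polynomial in $x$ of degree at most $n$. For every $m\in\mathbb Z$,*
$$G_m(u)=\varphi^{-2}\sum_{r\ge0}(-1)^rq^{\frac{r(r+1)}2+m(r+\frac12)}\,e^{(r+\frac12)s}\,p\big(m+r+\tfrac12;u\big).\tag{2}$$

Formula (2) is a finite combination of derivatives of the single partial theta function $\Psi(y)=\sum_{r\ge0}(-1)^rq^{r(r+1)/2}e^{(r+1/2)y}$:
$$G_m(u)=\varphi^{-2}\,p(m+\partial_y;u)\Psi(y)\big|_{y=s+m\beta}.$$
For $n=1$ one has $p(x;u)=x-\Theta'(u)/\Theta(u)$. For $n=1$, part (a) recovers the main results of [W2]; for example, $R(u)=(-q;q)_\infty K(\pi i,u)$.

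### 2.2. All integrable modules

Define a family $F$ by $F=1$ for $n=0$ and
$$F(u)=\frac{\operatorname{Res}_{w=0}P_1(w;u)}{\Theta(s)}\qquad(n\ge1).$$
Lemma 6 shows that this is the normalized function of [BO]. For example, $F(u_1)=1/\Theta(u_1)$.

Let $\Phi$ be one of the root systems $A_{l-1},B_l,C_l,D_l$ in $\mathbb R^l$, in standard orthonormal coordinates. Here $A_0$, $D_1$ and the systems with $l=0$ are empty. Let $\rho$ be half the sum of the positive roots. For a dominant weight $\nu$ put
$$H^\Phi_\nu(u)=\frac{q^{\|\nu\|^2/2}}{\varphi^l}\sum_{I_1\sqcup\dots\sqcup I_l=[n]}e^{(\nu,\mathbf s)}\prod_{\alpha\in\Phi^+}\Big(1-q^{(\nu+\rho,\alpha)}e^{(\alpha,\mathbf s)}\Big)\prod_{a=1}^lF(u_{I_a}).\tag{3}$$
The sum is over ordered decompositions, with empty parts allowed, and $\mathbf s=(s_{I_1},\dots,s_{I_l})$. For $l=0$ this family is the unit for $*$.

By an *irreducible integrable module* we mean an irreducible highest weight module whose highest weight is a nonempty finite sum of fundamental weights.

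In type $A$ these weights are $\Lambda_{\lambda_1}+\dots+\Lambda_{\lambda_l}$, with integers $\lambda_1\ge\dots\ge\lambda_l$. The level is $c=l$.

In the other types write $\mathbb K=\{k_1<k_2<\cdots\}$. The simple coroots are the elements $N_{k_j}-N_{k_{j+1}}$, together with
$$2C-2N_{k_1}\ \ (B),\qquad C-N_{k_1}\ \ (C),\qquad 2C-N_{k_1}-N_{k_2}\ \ (D).$$
The modules are therefore $L(c,\mu)$, where $c>0$ is the level and $\mu$ is the partition whose part $\mu_j$ is the eigenvalue of $N_{k_j}$ on the highest weight vector. The conditions are
$$2c\in\mathbb Z,\ \mu_1\le c\ \ (B),\qquad c\in\mathbb Z,\ \mu_1\le c\ \ (C),\qquad 2c\in\mathbb Z,\ \mu_1+\mu_2\le2c\ \ (D).$$
Put $l=\lfloor c\rfloor$, and let $\lambda$ be the partition conjugate to
$$\big(\min(\mu_1,2c-\mu_1),\ \mu_2,\ \mu_3,\dots\big).$$
It has at most $l$ parts, and at most $l-1$ parts if $c=l\ne\mu_1$. We pad it with zeros as needed. The vector $\lambda+\frac12$ is obtained by adding $\frac12$ to every coordinate.

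**Theorem 2.** *For every irreducible integrable module $L$ and every $n\ge0$, the function $\mathcal F_L$ is given by the following table.*

| $\mathfrak g$ | case | $\mathcal F_L$ |
|---|---|---|
| $a_\infty$ | $c=l$ | $H^{A_{l-1}}_\lambda$ |
| $b_\infty$ | $c=l$ | $q^{-l/8}\,\mathcal AH^{D_l}_{\lambda+1/2}$ |
| $b_\infty$ | $c=l+\frac12$ | $q^{-l/8}\,R*\mathcal AH^{B_l}_{\lambda+1/2}$ |
| $c_\infty$ | $c=l$ | $\mathcal AH^{C_l}_\lambda$ |
| $d_\infty$ | $c=l=\mu_1$ | $\mathcal AH^{D_l}_\lambda$ |
| $d_\infty$ | $c=l\ne\mu_1$ | $\frac12\big(\mathcal AH^{D_l}_\lambda+\operatorname{sgn}(l-\mu_1)\,S*S^\dagger*\mathcal AH^{C_{l-1}}_\lambda\big)$ |
| $d_\infty$ | $c=l+\frac12$ | $\frac12\big(Y+(-1)^{\lvert\mu\rvert}Y^\dagger\big)$, where $Y=S*\mathcal AH^{B_l}_\lambda$ |

For example, the vacuum $a_\infty$-module of level 2 has one-point function
$$\frac{2-q(e^u+e^{-u})}{\varphi^2\,\Theta(u)}=\frac2\varsigma+\Big(\frac2\varsigma+\varsigma\Big)q+O(q^2),\qquad\varsigma=e^{u/2}-e^{-u/2}.$$
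The two displayed coefficients are the eigenvalues of $T(u)$ on the unique states of energy $0$ and $1$, as they should be.

### 2.3. Negative levels

We recall the Howe dualities of [Fr, KR, W1]. Let $\Gamma$ be $GL_l$, $Sp_{2l}$ or $O_d$, and put $c=l$, $l$ or $d/2$ respectively. Let $V$ be the natural module of $\Gamma$. Let $X$ and $\bar X$ be vector spaces with bases indexed by $\mathbb K=\{\frac12,\frac32,\dots\}$. Put $\mathcal V=(V\otimes X)\oplus(V^*\otimes\bar X)$ for $GL_l$, and $\mathcal V=V\otimes X$ otherwise. Then
$$\textstyle\bigwedge\mathcal V=\bigoplus_UU\otimes L_U,\qquad\operatorname{Sym}\mathcal V=\bigoplus_UU\otimes L_U^\flat,\tag{4}$$
where $U$ runs over the irreducible rational $\Gamma$-modules, and the following hold.

- The $L_U$ are the irreducible integrable modules of level $c$ of $a_\infty$, $c_\infty$, $d_\infty$ respectively.
- The $L_U^\flat$ are irreducible highest weight modules of level $-c$ of $a_\infty$, $d_\infty$, $c_\infty$ respectively.
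- On both spaces, $N_k$ and $\bar N_k$ count the degree in the $k$-th basis vector of $X$ and $\bar X$.
- For $GL_l$, if $U$ has highest weight $\lambda$, then $L_U$ has highest weight $\sum_a\Lambda_{\lambda_a}$.

Thus every irreducible integrable module $L$ of type $A$, $C$ or $D$ has a partner $L^\flat$ of negative level.

**Theorem 3.** *For all $n\ge0$, $\mathcal F_{L^\flat}$ is obtained from the formula for $\mathcal F_L$ in Theorem 2 by replacing $S$ with $S^\flat$ and $H^\Phi_\lambda$ with*
$$H^{\Phi,\flat}_\lambda=\sum_{\sigma\in W(\Phi)}\operatorname{sgn}(\sigma)\,G_{(\lambda+\rho-\sigma\rho)_1}*\dots*G_{(\lambda+\rho-\sigma\rho)_l}.$$
*Here $W(\Phi)$ is the Weyl group, and $l$ is replaced by $l-1$ when $\Phi=C_{l-1}$.*

### 2.4. The range of quasimodularity

Let $\mathfrak M$ be the field of meromorphic functions on $\operatorname{Re}\beta<0$ that are algebraic over $\mathbb C(E_2,E_4,E_6)$, where $E_2,E_4,E_6$ are the Eisenstein series. It contains all quasimodular forms on congruence subgroups. Call the Taylor coefficients at $u=0$ of $u_1\cdots u_n\mathcal F_L(u)/\dim_qL$ the *correlations* of $L$.

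**Theorem 4.** *Let $L$ be an irreducible integrable module of level $c$. Its correlations lie in $\mathfrak M(q^{1/2})$. They all lie in $\mathfrak M$ if and only if $c\le1$ and $\mathfrak g\ne c_\infty$. In every other case, some one-point correlation is transcendental over $\mathbb C(E_2,E_4,E_6)$.*

## 3. A generating function

### 3.1. From characters to families

Put $\operatorname{ch}L=\operatorname{tr}_L\prod_kx_k^{N_k}$, with the extra factor $\prod_ky_k^{\bar N_k}$ in type $A$.

We work in the ring $\mathbb C[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$ and write $\epsilon_I=\prod_{i\in I}\epsilon_i$. A family $g$ has generating element $\sum_I\epsilon_Ig(u_I)$. The product of generating elements corresponds to $*$. An element with constant term $1$ has a well-defined logarithm and well-defined complex powers.

Let $f(k)=\sum_i\epsilon_ie^{ku_i}$. For a power series $\chi$ in the $x_k$ (and $y_k$), make the substitution
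$$x_k=q^ke^{f(k)},\quad y_k=q^ke^{-f(-k)}\quad(A),\qquad\qquad x_k=q^ke^{f(k)-f(-k)}\quad(B,C,D),$$
and multiply by $\exp\big(c\sum_i\epsilon_iv(u_i)\big)$. The result is the generating element of a family, which we denote by $\langle\chi\rangle_c$.

If $L$ has level $c$ and $\chi=\operatorname{ch}L$, this element is $\operatorname{tr}_Lq^{L_0}\exp(\sum_i\epsilon_iT(u_i))$. Hence
$$\mathcal F_L=\langle\operatorname{ch}L\rangle_c,\qquad\langle\chi\chi'\rangle_{c+c'}=\langle\chi\rangle_c*\langle\chi'\rangle_{c'}.\tag{5}$$
In types $C,D$ put $\chi^\dagger(x)=\chi(-x)$. Since each $k$ is half an odd integer, $\langle\chi^\dagger\rangle_c=\langle\chi\rangle_c^\dagger$.

Every series used below is majorized coefficientwise by a constant times a power of $\prod_k(1-x_k)^{-1}(1-y_k)^{-1}$. Its total coefficient at energy $d$ therefore grows subexponentially in $d$. At energy $d$, the eigenvalues of $T(u)$ are $O((1+d)e^{d|\operatorname{Re}u|})$. So all our sums converge absolutely and locally uniformly on the connected domain
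$$\textstyle\sum_i|\operatorname{Re}u_i|<-\operatorname{Re}\beta,\qquad e^{u_i}\ne1.$$
It suffices to prove each identity on a nonempty open subset of this domain.

### 3.2. The basic product

The function $\Theta$ is odd, its zeros are simple and form the lattice $2\pi i\mathbb Z+\beta\mathbb Z$, and $\Theta'(0)=1$. It satisfies
$$\Theta(w+2\pi i)=-\Theta(w),\qquad\Theta(w+\beta)=-q^{-1/2}e^{-w}\Theta(w).$$
Consequently $P_c$ is $2\pi i$-periodic in $w$, its poles in $w$ lie on this lattice and have order at most $n$, and
$$P_c(w+\beta;u)=e^{-s}P_c(w;u).\tag{6}$$
We use Jacobi's triple product identity
$$J(w):=(e^w;q)_\infty(qe^{-w};q)_\infty=-\varphi^2e^{w/2}\Theta(w)=\varphi^{-1}\sum_{j\in\mathbb Z}(-1)^jq^{j(j-1)/2}e^{jw},\tag{7}$$
and Kronecker's identity (see [We])
$$K(w,u)=\sum_{k\in\mathbb Z}\frac{e^{ku}}{1-e^{-w}q^{-k}},\qquad0<\operatorname{Re}u<-\operatorname{Re}\beta.\tag{8}$$

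For $\delta\in\{0,\frac12\}$, with $k$ running over $\mathbb Z+\delta$, define
$$Z_\delta(w)=\exp\Big(\sum_i\frac{\epsilon_ie^{\delta u_i}}{e^{u_i}-1}\Big)\prod_{k\ge0}\big(1-q^ke^{w+f(k)}\big)\prod_{k<0}\big(1-q^{-k}e^{-w-f(k)}\big).$$
This is entire in $w$. Its value at $\epsilon=0$ is $J(w+\delta\beta)$.

**Lemma 5.** *For every $c\in\mathbb C$,*
$$\Big(\frac{Z_\delta(w)}{J(w+\delta\beta)}\Big)^c=\sum_I\epsilon_I\,e^{\delta s_I}P_c(w+\delta\beta;u_I).$$

*Proof.* We may assume that all $\operatorname{Re}u_i>0$. For a holomorphic function $g$, the coefficient of $\epsilon_I$ in $g(w+f(k))$ is $e^{ks_I}g^{(|I|)}(w)$. Apply this to the logarithm of each factor of $Z_\delta$, using
$$\partial_w\log(1-q^ke^w)=\frac1{1-e^{-w}q^{-k}},\qquad\partial_w\log(1-q^{-k}e^{-w})=\frac1{1-e^{-w}q^{-k}}-1.$$
The terms $-1$ contribute only when $I=\{i\}$. Their total contribution is then $-\sum_{k<0}e^{ku_i}=-e^{\delta u_i}/(e^{u_i}-1)$, which cancels the contribution of the exponential prefactor. So for $I\ne\emptyset$, (8) gives
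$$[\epsilon_I]\log\frac{Z_\delta(w)}{J(w+\delta\beta)}=\partial_w^{|I|-1}\sum_{k\in\mathbb Z+\delta}\frac{e^{ks_I}}{1-e^{-w}q^{-k}}=e^{\delta s_I}\partial_w^{|I|-1}K(w+\delta\beta,s_I).$$
Multiply by $c$ and exponentiate. Since $\epsilon_i^2=0$, the coefficients of the exponential are the sums over set partitions in (1). ∎

Put
$$\mathcal E(z)=\prod_{k\in\mathbb K}(1+x_kz)(1+y_kz^{-1}),$$
where $y_k=x_k$ outside type $A$. With $z=-e^w$, the element $Z_{1/2}(w)$ generates the family $\langle\mathcal E(z)\rangle_1$ in type $A$.

For the other types we *double* the variables. That is, we use the $2n$ arguments $u_i,-u_i$ and specialize their nilpotent variables to $\epsilon_i,-\epsilon_i$. This has three effects.

- The function $f(k)$ becomes the odd function $f(k)-f(-k)$.
- The prefactor of $Z_\delta$ becomes $\exp(\sum_i\epsilon_iv(u_i))$, with $v$ of type $B$ if $\delta=0$ and of types $C,D$ if $\delta=\frac12$.
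- The generating element of a family $g$ becomes that of $\mathcal Ag$, because $\epsilon_i^2=0$.

Hence the doubled $Z_{1/2}$ generates $\langle\mathcal E(z)\rangle_1$ in types $C,D$. The doubled $Z_0$ generates $\langle(1+z)\mathcal E(z)\rangle_1$ in type $B$.

For $m\in\mathbb Z$, let $\mathsf e_m$ be the coefficient of $z^m$ in $\mathcal E(z)$. For $m\in\mathbb Z+\frac12$, let $\mathsf e_m$ be the coefficient of $z^m$ in $(z^{1/2}+z^{-1/2})\mathcal E(z)$.

**Lemma 6.** *Let $h_m(u)=\varphi^{-1}q^{m^2/2}e^{ms}F(u)$. Then*
$$\langle\mathsf e_m\rangle_1=\begin{cases}h_m&\text{in type }A,\ m\in\mathbb Z,\\ \mathcal Ah_m&\text{in types }C,D,\ m\in\mathbb Z,\\ q^{-1/8}\mathcal Ah_m&\text{in type }B,\ m\in\mathbb Z+\frac12.\end{cases}$$

*Proof.* By Lemma 5 with $c=1$ and $\delta=0$, the function $\Theta(w)P_1(w;u)$ is entire in $w$. By (6), the quotient $\Theta(w)P_1(w;u)/\Theta(w+s)$ is elliptic. It has at most one simple pole in a period parallelogram, so it is constant. Letting $w\to0$ shows that the constant is $F(u)$.

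Lemma 5 and (7) now give
$$[\epsilon_{[n]}]Z_\delta(w)=F(u)\,e^{(\delta-\frac12)s}J(w+\delta\beta+s).$$
Expand $J$ by (7), and put $z=-e^w$ and $m=j+\delta-\frac12$. We obtain
$$[\epsilon_{[n]}]\,z^{\delta-\frac12}Z_\delta=q^{-(\delta-\frac12)^2/2}\sum_{m\in\mathbb Z+\delta-\frac12}h_m(u)z^m.$$
The case $\delta=\frac12$ is the assertion in type $A$. Doubling gives the other cases. ∎

## 4. Proof of Theorem 1

**(a)** Put $\Omega=\prod_{k\in\mathbb K}(1+x_k)$. Both of Wang's modules have character $\Omega$, and the neutral boson has character $1/\Omega^\dagger$. Thus
$$R=\langle\Omega\rangle_{1/2}\ \ (B),\qquad S=\langle\Omega\rangle_{1/2}\ \ (D),\qquad S^\flat=\langle1/\Omega^\dagger\rangle_{-1/2}.$$

Since $\mathcal E(1)=\Omega^2$, the doubled $Z_\delta(\pi i)/J(\pi i+\delta\beta)$ is the square of the generating element of $\langle\Omega\rangle_{1/2}$, normalized to have constant term $1$. The doubled form of Lemma 5 with $c=\frac12$ gives the formulas for $R$ and $S$.

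Likewise $\mathcal E(-1)=(\Omega^\dagger)^2$. Taking $w=0$, $\delta=\frac12$ and $c=-\frac12$ gives $S^\flat$.

**(b)** The character of the module is the coefficient of $z^m$ in $\prod_k(1-x_kz)^{-1}(1-y_k/z)^{-1}$. At level $-1$ and $z=e^w$ on the unit circle, this product has generating element $Z_{1/2}(w)^{-1}$.

Put $g(w)=P_{-1}(w;u)/J(w)$. Lemma 5 with $c=-1$ gives
$$G_m(u)=\frac{q^{m/2}e^{s/2}}{2\pi i}\int_{\beta/2}^{\beta/2+2\pi i}e^{-mw}g(w)\,dw.$$
The integrand is meromorphic on the cylinder $\mathbb C/2\pi i\mathbb Z$, with poles only on $\beta\mathbb Z$. From (6) and $J(w+\beta)=-e^{-w}J(w)$ we get
$$g(w-r\beta)=(-1)^rq^{r(r+1)/2}e^{r(s-w)}g(w).\tag{9}$$

Translate the contour by $-r\beta$, which moves it to the right. By (9) the new integral is $O(|q|^{r^2/2}A^r)$ for some constant $A$, so it tends to $0$ as $r\to\infty$. The poles crossed are $0,-\beta,-2\beta,\dots$. By the residue theorem and (9),
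$$G_m(u)=-\sum_{r\ge0}(-1)^rq^{\frac{r(r+1)}2+m(r+\frac12)}e^{(r+\frac12)s}\operatorname{Res}_{w=0}e^{-(m+r)w}g(w).$$
Substituting $J(w)=-\varphi^2e^{w/2}\Theta(w)$ gives (2). The bound on the degree of $p$ holds because $P_{-1}/\Theta$ has a pole of order at most $n+1$ at $0$. ∎

That Fourier coefficients of Jacobi forms of negative index lead to partial theta functions is known from [BCR, BRZ]. The proof of (b) applies this idea to $g$.

## 5. The irreducible characters

Let $\chi^\Phi_\nu(z_1,\dots,z_l)$ denote the irreducible Weyl character of highest weight $\nu$. Define
$$M^\Phi_\nu=\sum_{\sigma\in W(\Phi)}\operatorname{sgn}(\sigma)\prod_{a=1}^l\mathsf e_{(\nu+\rho-\sigma\rho)_a}.\tag{10}$$
Put $\Sigma(z)=\prod_a(z_a^{1/2}+z_a^{-1/2})$. By Weyl's character formula, $M^\Phi_\nu$ is the coefficient of $\chi^\Phi_\nu$ in $\prod_a\mathcal E(z_a)$ when $\nu$ has integer entries. When $\nu$ has half-odd entries, it is the coefficient of $\chi^\Phi_\nu$ in $\Sigma(z)\prod_a\mathcal E(z_a)$.

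The next proposition is a character form of Howe duality. We prove it in types $B,C,D$ because we need to separate the irreducible modules in type $D$. The Laplace expansion argument is classical; compare [BG].

**Proposition 7.** *In the seven cases of Theorem 2, in order, $\operatorname{ch}L$ equals*
$$M^{A_{l-1}}_\lambda,\qquad M^{D_l}_{\lambda+1/2},\qquad\Omega M^{B_l}_{\lambda+1/2},\qquad M^{C_l}_\lambda,\qquad M^{D_l}_\lambda,$$
$$\tfrac12\Big(M^{D_l}_\lambda+\operatorname{sgn}(l-\mu_1)\,\Omega\Omega^\dagger M^{C_{l-1}}_\lambda\Big),\qquad\tfrac12\Big(\Omega M^{B_l}_\lambda+(-1)^{|\mu|}(\Omega M^{B_l}_\lambda)^\dagger\Big).$$

*Proof.* Type $A$ follows by taking characters in the first decomposition in (4). Now let $L=L(c,\mu)$ be of type $B$, $C$ or $D$.

*Step 1: reduction to finite rank.* Let $r$ be large and even, and put $\xi_j=x_{k_j}$. The first $r$ nodes of the Dynkin diagram give a subalgebra of type $B_r$, $C_r$ or $D_r$. The list of coroots in §2.2 shows that its standard Cartan coordinates are $C-N_{k_r},\dots,C-N_{k_1}$.

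Under this subalgebra the highest weight vector generates the finite-dimensional irreducible module of highest weight
$$\kappa=(c-\mu_r,\dots,c-\mu_1).$$
The $N_{k_j}$ with $j>r$ vanish on this submodule, and $L$ is the increasing union of these submodules. Since $r$ is even, $-1$ belongs to the Weyl group, so $\chi_\kappa(\xi^{-1})=\chi_\kappa(\xi)$. Therefore, coefficientwise,
$$\operatorname{ch}L=\lim_{r\to\infty}(\xi_1\cdots\xi_r)^c\,\chi_\kappa(\xi_1,\dots,\xi_r).\tag{11}$$

*Step 2: Weyl's determinants.* Define monic polynomials of degree $j$ in $z+z^{-1}$ by
$$\phi^B_j=\frac{z^{j+\frac12}-z^{-j-\frac12}}{z^{\frac12}-z^{-\frac12}},\qquad\phi^{B'}_j=\frac{z^{j+\frac12}+z^{-j-\frac12}}{z^{\frac12}+z^{-\frac12}},\qquad\phi^C_j=\frac{z^{j+1}-z^{-j-1}}{z-z^{-1}},$$
and by $\phi^D_j=z^j+z^{-j}$ for $j\ge1$, $\phi_0^D=1$. For $\mathsf t\in\{B,B',C,D\}$ and a partition $\gamma$ with at most $l$ parts, put
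$$\psi^{\mathsf t}_\gamma(z_1,\dots,z_l)=\frac{\det\big(\phi^{\mathsf t}_{\gamma_a+l-a}(z_b+z_b^{-1})\big)}{\prod_{a<b}(z_a+z_a^{-1}-z_b-z_b^{-1})}.$$
Let a bar change the sign of the last coordinate of a weight. In any rank, Weyl's formulas [FH, §24.2] read
$$\chi^B_\gamma=\psi^B_\gamma,\qquad\chi^C_\gamma=\psi^C_\gamma,\qquad\chi^B_{\gamma+\frac12}=\Sigma\,\psi^C_\gamma,\qquad\chi^D_{\gamma+\frac12}+\chi^D_{\overline{\gamma+\frac12}}=\Sigma\,\psi^{B'}_\gamma.\tag{12}$$
If the last coordinate of $\gamma$ is zero, then $\chi^D_\gamma=\psi^D_\gamma$. If it is positive, then
$$\chi^D_\gamma+\chi^D_{\bar\gamma}=\psi^D_\gamma,\qquad\chi^D_\gamma-\chi^D_{\bar\gamma}=\prod_a(z_a-z_a^{-1})\cdot\psi^C_{\gamma-1}.\tag{13}$$

*Step 3: the dual Cauchy identity.* Put $B^*=B'$, $(B')^*=B$, $C^*=C$ and $D^*=D$. Then $\phi_j^{\mathsf t^*}(y)=(-1)^j\phi_j^{\mathsf t}(-y)$. For a partition $\gamma$ with at most $l$ parts, each at most $r$, put $\hat\gamma=(l-\gamma'_r,\dots,l-\gamma'_1)$. We claim that
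$$\prod_{j\le r,\ a\le l}(\xi_j+\xi_j^{-1}+z_a+z_a^{-1})=\sum_\gamma\psi^{\mathsf t^*}_\gamma(z)\,\psi^{\mathsf t}_{\hat\gamma}(\xi).\tag{14}$$

Evaluate $\phi^{\mathsf t}_{r+l-1},\dots,\phi^{\mathsf t}_0$ at the $r+l$ points $\xi_j+\xi_j^{-1}$ and $-(z_a+z_a^{-1})$. Since the polynomials are monic, the resulting determinant is the Vandermonde determinant of these points.

Expand it along the last $l$ columns. The degree sets $\{\gamma_a+l-a\}$ and $\{\hat\gamma_j+r-j\}$ are complementary [Mac, I.(1.7)], and the Laplace sign is $(-1)^{|\gamma|}$. Now divide by the Vandermonde determinants of the two groups of points. The minor in the last $l$ columns becomes $(-1)^{|\gamma|}\psi_\gamma^{\mathsf t^*}(z)$, so the signs cancel. This proves (14).

Multiplying the left side of (14) by $(\xi_1\cdots\xi_r)^l$ gives $\prod_{j,a}(1+\xi_jz_a)(1+\xi_j/z_a)$. Hence
$$Q^{\mathsf t}_{l,\lambda}:=\lim_{r\to\infty}(\xi_1\cdots\xi_r)^l\,\psi^{\mathsf t}_{\hat\lambda}(\xi)$$
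is the coefficient of $\psi_\lambda^{\mathsf t^*}(z)$ in $\prod_a\mathcal E(z_a)$. Applying Step 2 in the variables $z$, we get
$$Q^B_{l,\lambda}=M^{D_l}_{\lambda+1/2},\qquad Q^{B'}_{l,\lambda}=M^{B_l}_\lambda,\qquad Q^C_{l,\lambda}=M^{C_l}_\lambda=M^{B_l}_{\lambda+1/2},\qquad Q^D_{l,\lambda}=M^{D_l}_\lambda.$$

*Step 4: the six cases.* Apply Step 2 in the variables $\xi$ to (11). Note that $(\xi_1\cdots\xi_r)^{1/2}\Sigma(\xi)=\prod_j(1+\xi_j)$ tends to $\Omega$.

- In type $B$ with $c=l$, we have $\kappa=\hat\lambda$ and $\operatorname{ch}L=Q^B_{l,\lambda}$.
- In type $B$ with $c=l+\frac12$, we have $\kappa=\hat\lambda+\frac12$ and $\operatorname{ch}L=\Omega Q^C_{l,\lambda}$.
- In type $C$, we have $\kappa=\hat\lambda$ and $\operatorname{ch}L=Q^C_{l,\lambda}$.
- In type $D$ with $c=l=\mu_1$, the weight $\kappa=\hat\lambda$ has last coordinate $0$, and $\operatorname{ch}L=Q^D_{l,\lambda}$.
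- In type $D$ with $c=l\ne\mu_1$, the weight $\kappa$ is $\hat\lambda$ if $\mu_1<l$, and its bar if $\mu_1>l$. The partition $\hat\lambda-1$ is the complement of $\lambda$ formed with $l-1$ in place of $l$. Also $\prod_j\xi_j(\xi_j-\xi_j^{-1})=\prod_j(1-\xi_j^2)$, since $r$ is even. So (13) gives $\operatorname{ch}L=\frac12\big(Q^D_{l,\lambda}+\operatorname{sgn}(l-\mu_1)\Omega\Omega^\dagger Q^C_{l-1,\lambda}\big)$.
- In type $D$ with $c=l+\frac12$, put $\tilde\mu=(2c-\mu_1,\mu_2,\dots)$. The last identity of (12) gives $\operatorname{ch}L(c,\mu)+\operatorname{ch}L(c,\tilde\mu)=\Omega Q^{B'}_{l,\lambda}$. Root vectors of $d_\infty$ change $\sum_kN_k$ by an even number, so every monomial of $\operatorname{ch}L(c,\mu)$ has degree congruent to $|\mu|$ modulo $2$, and likewise for $\tilde\mu$. Since $|\tilde\mu|-|\mu|$ is odd, $\operatorname{ch}L(c,\mu)$ is the part of $\Omega Q^{B'}_{l,\lambda}$ of the same parity as $|\mu|$.

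These are the stated formulas. ∎

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Apply (5) to the characters in Proposition 7. By (10), Lemma 6 and Theorem 1(a), it remains to prove
$$\sum_{\sigma\in W(\Phi)}\operatorname{sgn}(\sigma)\,h_{(\nu+\rho-\sigma\rho)_1}*\dots*h_{(\nu+\rho-\sigma\rho)_l}=H^\Phi_\nu.$$
The left side equals
$$\varphi^{-l}\sum_{I_1\sqcup\dots\sqcup I_l=[n]}\ \prod_aF(u_{I_a})\sum_\sigma\operatorname{sgn}(\sigma)\,q^{\|\nu+\rho-\sigma\rho\|^2/2}e^{(\nu+\rho-\sigma\rho,\mathbf s)}.$$
Since $\|\sigma\rho\|=\|\rho\|$, we have
$$\tfrac12\|\nu+\rho-\sigma\rho\|^2=\tfrac12\|\nu\|^2+(\nu+\rho,\rho-\sigma\rho).$$
Put $\zeta=\beta(\nu+\rho)+\mathbf s$. By Weyl's denominator formula, the inner sum is
$$q^{\|\nu\|^2/2}e^{(\nu,\mathbf s)}\sum_\sigma\operatorname{sgn}(\sigma)e^{(\rho-\sigma\rho,\zeta)}=q^{\|\nu\|^2/2}e^{(\nu,\mathbf s)}\prod_{\alpha\in\Phi^+}\big(1-e^{(\alpha,\zeta)}\big).$$
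This gives (3). ∎

**Proof of Theorem 3.** In terms of Schur functors $\mathbb S_\gamma$, the Cauchy decompositions are
$$\textstyle\bigwedge(V\otimes X)=\bigoplus_\gamma\mathbb S_\gamma V\otimes\mathbb S_{\gamma'}X,\qquad\operatorname{Sym}(V\otimes X)=\bigoplus_\gamma\mathbb S_\gamma V\otimes\mathbb S_\gamma X,$$
and similarly for $V^*\otimes\bar X$. Take the multiplicity space of $U$ in (4). It follows that
$$\operatorname{ch}L^\flat=\omega(\operatorname{ch}L),$$
where $\omega$ is the involution of symmetric functions that conjugates the indices of Schur functions. In type $A$ it is applied to both $x$ and $y$.

The map $\omega$ is a ring automorphism which commutes with $\dagger$. It sends $\prod_k(1+x_kz)$ to $\prod_k(1-x_kz)^{-1}$. So $\langle\omega\Omega\rangle_{-1/2}=S^\flat$, and $\omega\mathsf e_m$ is the coefficient of $z^m$ in $\prod_k(1-x_kz)^{-1}(1-y_k/z)^{-1}$.

Thus $\langle\omega\mathsf e_m\rangle_{-1}$ equals $G_m$ in type $A$. By doubling, it equals $\mathcal AG_m$ in types $C,D$. Apply $\omega$ to Proposition 7 and (10), and use (5). ∎

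**Remark.** There are also two dualities with $\mathfrak{osp}(1|2l)$ in [W1]. One is for $c_\infty$ at level $l-\frac12$, and the other is for $d_\infty$ at level $\frac12-l$. Their Fock spaces have characters $(\Omega^\dagger)^{-1}\prod_a\mathcal E(z_a)$ and $\Omega\prod_a\omega\mathcal E(z_a)$. The irreducible $\mathfrak{osp}(1|2l)$-module of highest weight $\lambda$ has character $\chi_\lambda^{B_l}$ [RS]. So the same proof shows that its multiplicity spaces have $n$-point functions $S^\flat*\mathcal AH^{B_l}_\lambda$ and $S*\mathcal AH^{B_l,\flat}_\lambda$ respectively.

## 7. Proof of Theorem 4

The field $\mathfrak M$ is stable under $\dagger$, and by Ramanujan's differential equations it is stable under $\partial_\beta$. It contains all eta quotients and the Jacobi theta constants. We use Mahler's theorem [Mah]: the functions $q,E_2,E_4,E_6$ are algebraically independent over $\mathbb C$. Hence $q^{1/2}$ is transcendental over $\mathfrak M$.

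*The coefficients of the formulas.* The Taylor coefficients of $\Theta$ lie in $\mathbb Q[E_2,E_4,E_6]$. For $\delta\in\{0,\frac12\}$, (7) gives
$$e^{\delta u}K(w+\pi i+\delta\beta,u)=\frac{\vartheta(w+u)}{\vartheta(w)\Theta(u)},\qquad\vartheta(w)=\sum_{m\in\mathbb Z+\delta-\frac12}q^{m^2/2}e^{mw}.$$
The function $\vartheta$ is even and satisfies $\partial_w^2\vartheta=2\partial_\beta\vartheta$. So its Taylor coefficients lie in $\mathfrak M$.

It follows that $F$, and $R$ and $S$ divided by their values at $n=0$, are quotients of power series in $u$ over $\mathfrak M$. The normalizing factors satisfy
$$\varphi^{-1}\in q^{1/24}\mathfrak M,\qquad(-q;q)_\infty\in q^{-1/24}\mathfrak M,\qquad(\pm q^{1/2};q)_\infty\in q^{1/48}\mathfrak M.$$
Since $F$, $R$ and $S$ are traces, up to normalization, they become power series after multiplication by $u_1\cdots u_n$. A power series that is a quotient of two power series over a subfield has its coefficients in that subfield.

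Theorem 2 now shows that there is $h\in\mathbb Q$, depending only on $L$, such that all Taylor coefficients of $u_1\cdots u_n\mathcal F_L$ lie in $q^h\mathfrak M[q^{1/2}]$. In the last two rows of the table, both summands have the same exponent $h=\|\lambda\|^2/2+c/24$. This proves the first assertion.

Powers of $q^{1/2}$ enter only through the products over positive roots. The root systems in the table are empty exactly when $c\le1$ and $\mathfrak g\ne c_\infty$. In those cases all correlations lie in $\mathfrak M$.

*The converse.* In every other case, Theorem 2 with $n=0$ gives
$$\dim_qL=q^h(f_1D_1+f_2D_2),\qquad f_1,f_2\in\mathfrak M,\quad f_1\ne0,\quad D_1,D_2\in\mathbb C[q^{1/2}].$$
Here $D_1=\prod_{\alpha>0}(1-q^{(\nu+\rho,\alpha)})$ is nonconstant with constant term $1$, so it has at least two monomials.

In the first five rows $f_2=0$. In the last two rows $f_2/f_1$ equals $\pm\varphi\cdot(q;q^2)_\infty$ and $\pm(q^{1/2};q)_\infty/(-q^{1/2};q)_\infty$ respectively. Neither ratio is constant, so no monomial of $D_1$ cancels. Thus
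$$\dim_qL=\sum_ja_jq^{h+j/2}$$
is a finite sum with $a_j\in\mathfrak M$, and at least two of the $a_j$ are nonzero.

Suppose that $g=\partial_\beta\log\dim_qL$ lies in $\mathfrak M$. Since $q^{1/2}$ is transcendental over $\mathfrak M$, we may compare coefficients in $\partial_\beta\dim_qL=g\dim_qL$. This gives
$$\partial_\beta a_j+(h+j/2)a_j=ga_j\qquad\text{for all }j.$$
Choose $i\ne j$ with $a_i,a_j\ne0$. Then $a_iq^{i/2}/(a_jq^{j/2})$ has zero derivative, so it is constant. Hence $q^{(i-j)/2}\in\mathfrak M$, a contradiction. Therefore $g\notin\mathfrak M$.

Finally, the coefficient of $u$ in $T(u)$ is $L_0$ or $2L_0$, plus a scalar. So $g$ or $2g$, plus a constant, is a one-point correlation of $L$. ∎
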